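# Brownian sheet is determined by its multiple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N$-parameter Brownian sheet in $\mathbf R^d$ is known to have $k$-multiple points exactly when $k(d-2N)<d$. We prove that for $N\ge2$, whenever such points exist, they determine the entire sheet. The set of $k$-tuples of times at which the sheet takes a common value determines it up to an isometry of $\mathbf R^d$. When $d>2N$, the multiple points themselves, as an unlabelled subset of $\mathbf R^d$, determine the parametrized sheet up to the symmetries of the parameter space. The proofs rest on two rigidity theorems, one for maps that turn a sheet into a sheet and one for sheets with the same range.

## 1. Introduction

Consider an $N$-parameter Brownian sheet $B$ in $\mathbf R^d$, the continuous centered Gaussian field with
$$\operatorname{Cov}(B^i(s),B^j(t))=\delta_{i,j}\prod_{l=1}^N(s_l\wedge t_l).$$
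We assume throughout that $N\ge2$. For $U\subseteq(0,\infty)^N$ and $k\ge2$, the *$k$-multiple times* and *$k$-multiple points* of $B$ on $U$ are
$$D_k(B,U):=\{(t^1,\dots,t^k)\in U^k:\ t^1,\dots,t^k\text{ distinct},\ B(t^1)=\dots=B(t^k)\},$$
$$M_k(B,U):=\{B(t^1):(t^1,\dots,t^k)\in D_k(B,U)\}.$$
The first set records no positions, and the second records no times.

We say that such a set *determines* $B$ up to certain symmetries if there is a set of paths of probability one in which any two paths with the same data differ by one of those symmetries. Our main result is as follows.

**Theorem 1.1.** *Let $I=[1,2]^N$ and $k\ge2$.*

(a) *$D_k(B,I)$ determines $B|_I$ up to an isometry of $\mathbf R^d$ if and only if*
$$k(d-2N)<d.\tag{1.1}$$

(b) *Suppose $d>2N$. Then $M_k(B,I)$ determines $B|_I$ up to a permutation of the time axes if and only if (1.1) holds.*

Condition (1.1) is the criterion for the existence of $k$-multiple points. So they either do not exist or encode the whole path. For example, when $N=2$ and $d=7$, the double points have Hausdorff dimension one. They nevertheless determine the four-dimensional range and the time at which each of its points is visited.

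Each half of Theorem 1.1 comes from a stronger statement. Below, $\Omega_d$ is a suitable set of continuous paths $\mathbf R_+^N\to\mathbf R^d$ that has probability one for the sheet. A *box* is a product of nondegenerate compact intervals in $(0,\infty)$.

**Theorem 1.2.** *Assume (1.1). Let $B\in\Omega_d$ and $B'\in\Omega_{d'}$, and let $U\subseteq(0,\infty)^N$ be open and connected. If $D_k(B,U)\subseteq D_k(B',U)$, then*
$$B'=AB+a\quad\text{on }U$$
*for a vector $a$ and a $d'\times d$ matrix $A$ with $AA^{\mathsf T}=\mathrm{Id}$.*

**Theorem 1.3.** *Assume $d>2N$. Let $B,B'\in\Omega_d$, and let $I,I'$ be boxes. If $B(I)=B'(I')$, then $B'=B\circ T$ on $I'$, where $T$ is a linear map with $T(I')=I$ that permutes the coordinates and multiplies them by positive constants of product one.*

Since $U$ may be arbitrarily small, the multiple times in any neighborhood of the diagonal already suffice in Theorem 1.1(a). Both theorems are pathwise, so they apply to every coupling of two sheets. This gives the following dichotomy at the critical dimension for double points.

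**Corollary 1.4.** *Let $B$ and $B'$ be $N$-parameter Brownian sheets in $\mathbf R^d$ and $\mathbf R^{d'}$, on one probability space, restricted to $(0,\infty)^N$. If $d\ge4N$, then almost surely $B'=\Phi\circ B$ for some map $\Phi$. If $d<4N$, then almost surely every such map is linear on the range of $B$. No regularity of $\Phi$ is assumed.*

The study of multiple points of Brownian motion goes back to Lévy and to Dvoretzky, Erdős and Kakutani [9]. For the sheet, Rosen [16] constructed intersection local times, and Khoshnevisan [12] settled existence away from the critical dimensions. Dalang, Khoshnevisan, Nualart, Wu and Xiao [6] proved that there are no double points when $d=4N$. Dalang and Mueller [7] then treated all critical cases, completing the criterion (1.1). The dimension of $M_k$ is computed in [3, 13].

To our knowledge, reconstruction of the sheet from these sets has not been considered before. The closest results concern other processes. Pemantle, Peres, Pitman and Yor [15] recover the range of a transient Brownian motion from its projected occupation measure. Duplantier, Miller and Sheffield [8] recover a space-filling SLE curve from the two trees that it mates, and Borga and Gwynne [1] recover it from its self-intersection times. These last two results rely on planar conformal geometry.

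The arguments of [6, 7] replace pieces of the sheet whose projections on the axes are disjoint by independent sheets. We use the dependence that remains when the projections overlap: nearby parallel lines carry almost the same fine increments. This is also the mechanism behind Walsh's propagation of singularities [17].

For Theorem 1.2, we show that approximate linear relations between increments of $B$ are witnessed by triangles of exact self-intersections. This forces $B'$ to be a differentiable function of $B$. For Theorem 1.3, we show that a typical short Brownian curve can recur in the range only along coordinate hyperplanes.

Having more than one parameter is essential. Take a Brownian motion in $\mathbf R^3$, select a cut time of its first two coordinates [2] as a function of those coordinates, and reflect the third coordinate after that time. The result is a noncongruent Brownian motion with the same double times. We do not know whether Theorem 1.1(b) extends to $d=2N$.

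Section 2 collects facts on intersection local times and states our main technical result, Theorem 2.3. Section 3 constructs the triangles, and Section 4 proves Theorem 2.3. Sections 5 and 6 prove Theorems 1.2 and 1.3. Section 7 deduces Theorem 1.1 and the corollary.

## 2. Multiple points and differentiability

### 2.1. Notation

We use the maximum norm for times and the Euclidean norm in $\mathbf R^d$. Lebesgue measure is written $\operatorname{meas}$, and $\operatorname{avg}$ is an average with respect to it. By scaling and countable exhaustion, we may assume that all parameter sets lie in the interior of $J=[1,b]^N$ for a fixed integer $b$. Constants $c,C$ in probability estimates depend only on $N,d,k,b$. In pathwise estimates they may also depend on the functions involved.

Write $B(t)=\mathfrak W([0,t])$, where $\mathfrak W$ is white noise. The *strip* over an interval $S\subset[1,\infty)$ of the $i$th axis is
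$$\{t:\ t_i\in S,\ 0\le t_j\le1\text{ for }j\ne i\}.$$
Strips over disjoint intervals, or over different axes, carry independent noises.

Put $\varpi(r)=\sqrt{r\log(e+1/r)}$. Call a function $f$ *regular* if, on every box in its domain and for $i\ne j$ and $u,v>0$,
$$\begin{aligned}|f(t)-f(s)|&\le C\varpi(|t-s|),\\ |f(t+ue_i+ve_j)-f(t+ue_i)-f(t+ve_j)+f(t)|&\le C\varpi(u)\varpi(v).\end{aligned}\tag{2.1}$$
The sheet is almost surely regular [14].

### 2.2. Intersection local times

We assume (1.1) until the end of Section 5. In particular, $d<4N$. Call cubes of side $r$ *separated* if their projections on each axis are at mutual distance at least $r$. Let $\phi_\varepsilon$ be the centered Gaussian density with covariance $\varepsilon\,\mathrm{Id}$, in any dimension. The first lemma is a standard computation; compare [16].

**Lemma 2.1.** *Let $l\in\{2,k\}$, let $\Theta_1,\dots,\Theta_l$ be separated cubes of side $r$, and let $Y$ be a linear combination of values of $B$. For $\tau=(t^1,\dots,t^l)\in\prod\Theta_j$, put*
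$$F(\tau)=(B(t^j)-B(t^1)+Y)_{j=2}^l.$$
*Suppose that the conditional covariance of $F(\tau)$, given the increments of $B$ inside the cubes, is at least $cr\,\mathrm{Id}$. Then $L_\varepsilon=\operatorname{avg}_\tau\phi_\varepsilon(F(\tau))$ converges in $L^2(\mathrm P)$ to a limit $L$, and $F$ has a zero almost surely on $\{L>0\}$. If also $\mathrm E|F(\tau)|^2\le Cr$, then $\mathrm P\{L>0\}\ge c$.*

*Proof.* Consider one coordinate of $B$, and let $\delta_j$ be the distance between the $j$th entries of $\tau$ and $\tau'$. By considering strips, we see that the $l$ corresponding increments of $B$ have covariance at least $\operatorname{diag}(\delta_j)$. Hence the covariance of $F(\tau')-F(\tau)$ has determinant at least
$$\sum_j\prod_{i\ne j}\delta_i\ge\prod_j\delta_j^{1-1/l}.$$
With all $d$ coordinates, the density of $(F(\tau),F(\tau'))$ at zero is therefore at most
$$Cr^{-(l-1)d/2}\prod_j\delta_j^{-(1-1/l)d/2}.$$
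Since $(1-1/l)d/2<N$, its average is at most $Cr^{-(l-1)d}$. As $\varepsilon,\varepsilon'\downarrow0$, $\mathrm E L_\varepsilon L_{\varepsilon'}$ increases to the average of this density. This gives convergence in $L^2$.

If $F$ has no zero, then $L_\varepsilon\to0$. Under the last hypothesis, $\mathrm EL\ge cr^{-(l-1)d/2}$, and Cauchy–Schwarz finishes the proof. ∎

For $l=2$ and $Y=0$, the covariance hypothesis holds because of the strip over a gap between the cubes. We then write $L=L(\Theta_1,\Theta_2)$.

Call $(s,t)$, with $s\ne t$, a *$k$-fold pair* if $(s,t,\dots,t)$ is a limit of $k$-multiple times of $B$.

**Lemma 2.2.** *If $\Theta_1,\Theta_2$ are separated, then $\Theta_1\times\Theta_2$ contains a $k$-fold pair almost surely on $\{L(\Theta_1,\Theta_2)>0\}$.*

*Proof.* Fix $(s,t)\in\Theta_1\times\Theta_2$. Let $E_r$ be the event that there are $t^1\in s+[0,2kr]^N$ and distinct $t^2,\dots,t^k\in t+[0,2kr]^N$ such that
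$$B(t^j)-B(t)=B(t^1)-B(s)\qquad(j\ge2).$$
For small $r$, apply Lemma 2.1 with $Y=B(s)-B(t)$ to the cubes $s+r[1,2]^N$ and $t+r[2j-3,2j-2]^N$, $2\le j\le k$. The strips over the gaps preceding the last $k-1$ cubes enter $F$ through a triangular matrix with unit diagonal, which gives the covariance hypothesis. Thus $\mathrm P(E_r)\ge c$.

As $r\downarrow0$, the events $E_r$ decrease and depend on the noise in sets that shrink to a null set. Kolmogorov's zero–one law gives $\mathrm P(\bigcap_rE_r)=1$.

For small $r$, the vector $B(t)-B(s)$ has a nondegenerate component independent of the noise that determines $E_r$. So conditioning on $B(t)=B(s)$ changes the law of that noise only by a density. Under this conditioning, $(s,t)$ is therefore almost surely a $k$-fold pair.

Let $p_{s,t}$ be the density of $B(t)-B(s)$. For bounded continuous functionals $G$, passage to the limit gives
$$\mathrm E[L\,G(B)]=\operatorname{avg}_{s,t}\,p_{s,t}(0)\,\mathrm E[G(B)\mid B(t)=B(s)].$$
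Both sides define finite measures, so the identity extends to bounded measurable $G$. Take for $G$ the indicator that $\Theta_1\times\Theta_2$ contains no $k$-fold pair. ∎

### 2.3. The differentiability theorem

Let $U$ be open. A continuous function $f$ on $U$ *respects* $B$ if it is constant on every tuple in $D_k(B,U)$. It then takes equal values at the two ends of every $k$-fold pair in $U$. Put
$$\Psi(r)=r\exp\{(\log(1/r))^{2/3}\}.$$

**Theorem 2.3.** *Almost surely, the following holds for every open $U$ and every regular $f:U\to\mathbf R^{d'}$ that respects $B$. There is a continuous matrix-valued function $R$ on $U$ such that*
$$|f(t)-f(s)-R(s)(B(t)-B(s))|\le\Psi(|t-s|)$$
*whenever $s$ lies in a given compact subset of $U$ and $|t-s|$ is small enough.*

The remainder is nearly as small as it would be for a smooth function of $B$.

## 3. Analysis of triangles

Let $K=3d+4$. For large $n$, put $\Lambda=2^n$ and $\ell=\ell_n=\Lambda^{-n}$. An *$n$-cube* is a cube in $J$ of side $\ell$ with vertices in $(\ell/2)\mathbf Z^N$. We use the scales
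$$h=\Lambda^{-j}\quad(n+K\le j<2n),\qquad\sigma=h/\Lambda,\qquad\rho=\sigma/\Lambda.\tag{3.1}$$
At these scales $\varpi(r)\le Cn\sqrt r$.

Choose one axis, call it *vertical*, and write times as $(x,v)\in\mathbf R^{N-1}\times\mathbf R$. Since $N\ge2$ and $d<4N$, we can fix $\lambda$ with
$$\max(0,d-4)<\lambda<\min(d,4N-4).$$
For cubes $X,Y\subset[1,b]^{N-1}$ of side $\rho$, define
$$\mathcal I(X,Y,v)=\operatorname{avg}_{x,x'\in X;\ y,y'\in Y}|B(y,v)-B(x,v)-B(y',v)+B(x',v)|^{-\lambda}.$$

**Lemma 3.1.** *For large $n$ and all $v\in[1,b]$, $\mathrm P\{\mathcal I(X,Y,v)>\Lambda\rho^{-\lambda/2}\}\le2^{-n^3}$.*

*Proof.* We use Kahane's moment method [11]. Let $\mu_X(\xi)=\operatorname{avg}_{x\in X}e^{\mathrm i\xi\cdot B(x,v)}$. Then $\mathrm E|\mu_X(\xi)|^{2q}$ is the average of $e^{-|\xi|^2V/2}$, where $V$ is the variance of one coordinate of $\sum_{j=1}^{2q}(-1)^jB(x_j,v)$.

Let $u_1<\dots<u_{2q}$ be the coordinates of the $x_j$ on one horizontal axis. The strip over $(u_{2j-1},u_{2j})$ enters the sum with an odd coefficient. So each horizontal axis contributes at least $\sum_j(u_{2j}-u_{2j-1})$ to $V$, and
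$$\mathrm E|\mu_X(\xi)|^{2q}\le\Big[(2q)!\Big(\frac2{\rho|\xi|^2}\Big)^q\Big]^{N-1}.$$
The Fourier formula for Riesz energy gives $\mathcal I=c\int|\mu_X|^2|\mu_Y|^2|\xi|^{\lambda-d}\,d\xi$. By the inequalities of Minkowski and Hölder,
$$\|\mathcal I\|_q\le C\int\min\Big(1,\frac{Cq}{\sqrt\rho\,|\xi|}\Big)^{4N-4}|\xi|^{\lambda-d}\,d\xi\le Cq^\lambda\rho^{-\lambda/2}.$$
Apply Markov's inequality with $q=n^3$. ∎

Let $Q=Q'\times[v_0,v_0+\ell]$ be an $n$-cube. A *chord* is a pair $\mathbf e=(x,y)\in Q'\times Q'$ with $|x-y|\le h$. It is *trivial* if $x=y$. For a function $g$ on $Q$, write $g(\mathbf e)=g(y,v_0)-g(x,v_0)$.

**Proposition 3.2.** *Almost surely, for all large $n$, the following hold for every $n$-cube $Q$, every vertical axis and every $h$ in (3.1).*

(i) *Each $a\in[-\sqrt h,\sqrt h]^d$ is within $\sqrt\sigma$ of $B(\mathbf e)$ for some chord $\mathbf e$.*

(ii) *Suppose that chords $\mathbf e_i=(x_i,y_i)$, $i=1,2,3$, satisfy*
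$$|B(\mathbf e_i)|\le2\sqrt{dh},\qquad|B(\mathbf e_1)+B(\mathbf e_2)-B(\mathbf e_3)|\le3\sqrt\sigma.\tag{3.2}$$
*Then there is $v\in[v_0,v_0+\ell-3h]$ such that each of the pairs*
$$\big((x_1,v),(y_1,v+h)\big),\quad\big((x_2,v+h),(y_2,v+2h)\big),\quad\big((x_3,v),(y_3,v+2h)\big)$$
*is within $2\sigma$ of a $k$-fold pair in $Q$.*

*Proof.* Every union bound below has $2^{O(n^2)}$ terms, so failure probabilities $e^{-c\Lambda}$ and $2^{-n^3}$ suffice for the Borel–Cantelli lemma.

For (i), take $\ell/h\ge\Lambda^K$ consecutive chords along a horizontal axis. Their increments are independent. Each falls within $\sqrt\sigma/2$ of a given $a$ with probability at least $c\Lambda^{-d/2}$. Take a union bound over a $\sqrt\sigma/2$-net of values of $a$.

We prove (ii) in three steps.

*Step 1: a trial at one height.* Fix dyadic cubes $X_i,Y_i\subset Q'$ of side $\rho$, with $X_i$ and $Y_i$ separated for each $i$. Fix a height $v$. Let $S_3,S_1,S_1',S_2,S_2',S_3'$ be the intervals of length $\rho$ with respective left endpoints
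$$v,\quad v+\sigma,\quad v+h,\quad v+h+\sigma,\quad v+2h,\quad v+2h+\sigma.$$
The trial at $v$ *succeeds* if $L(X_i\times S_i,\,Y_i\times S_i')>0$ for $i=1,2,3$.

Let $\mathcal F_v$ be generated by the noise below height $v$. Let $A_v\in\mathcal F_v$ be the event that both of the following hold:

- $\mathcal I(X_i,Y_i,v)\le\Lambda\rho^{-\lambda/2}$ for each $i$;
- for all $x_i\in X_i$ and $y_i\in Y_i$, the vectors $a_i=B(y_i,v)-B(x_i,v)$ satisfy $|a_i|\le3\sqrt{dh}$ and $|a_1+a_2-a_3|\le4\sqrt\sigma$.

We claim that
$$\mathrm P\{\text{success at }v\mid\mathcal F_v\}\ge c\Lambda^{-3-5d/2}\quad\text{on }A_v.\tag{3.3}$$

For $u\ge v$, decompose
$$B(x,u)=B(x,v)+\beta(u)+Z(x,u),$$
where $\beta(u)$ is the noise in the strip over $(v,u]$. Then $\beta$ is a standard Brownian motion, and $\mathcal F_v$, $\beta$ and $Z$ are independent. For $\tau_i=(x,s,y,t)\in X_i\times S_i\times Y_i\times S_i'$, write
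$$F_i(\tau_i):=B(y,t)-B(x,s)=\beta(t)-\beta(s)+G_i(\tau_i).$$
Here $G_i=a_i+Z_i$, with $Z_i=Z(y,t)-Z(x,s)$.

At fixed parameters, $Z_i$ has variance $O(h)$ and $Z_1+Z_2-Z_3$ has variance $O(\sigma)$. For the second bound, move all six horizontal positions to one point of $Q'$. The error has variance $O(h\ell)=O(\sigma)$, and what remains is a sum of three vertical increments of length at most $2\sigma$. By Dudley's entropy bound, the expected oscillation of $Z$ on a cube of side $\rho$ is $O(\sqrt\rho)$.

For two parameters $\tau_i,\tau_i'$, put $\delta_i=|s-s'|+|t-t'|$, and define
$$\mathcal E_i=\operatorname{avg}_{\tau_i,\tau_i'}\,\delta_i^{-(d-\lambda)/2}\,|G_i(\tau_i)-G_i(\tau_i')|^{-\lambda}.$$
Every centered isotropic Gaussian vector $\zeta$ satisfies $\mathrm E|a+\zeta|^{-\lambda}\le C|a|^{-\lambda}$, because its density is at most $C|a|^{-d}$ on the ball of radius $|a|/2$ about $-a$. Since $(d-\lambda)/2<2$, it follows that $\mathrm E[\mathcal E_i\mid\mathcal F_v]\le C\Lambda\rho^{-d/2}$ on $A_v$. By Markov's inequality, on $A_v$ we have, with conditional probability at least $1/2$,
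$$\sup|G_i|\le C\sqrt h,\qquad\sup|G_1+G_2-G_3|\le C\sqrt\sigma,\qquad\mathcal E_i\le C\Lambda\rho^{-d/2}.\tag{3.4}$$

*Step 2: moments in $\beta$.* Condition on $\mathcal F_v$ and $Z$, and assume (3.4). Let $W_\varepsilon=\prod_i\operatorname{avg}\phi_\varepsilon(F_i)$. The vectors $F_1$, $F_2$ and $F_3-F_1-F_2$ are now independent, with variances comparable to $h$, $h$ and $\sigma$. By (3.4), their means are at most a constant times their standard deviations. Thus, for small $\varepsilon$,
$$\mathrm E_\beta W_\varepsilon\ge c(h^2\sigma)^{-d/2}.$$

The second moment is the average over $\tau,\tau'$ of the joint density at zero of the $F_i(\tau_i)$ and $F_i(\tau_i')$, each perturbed by an independent Gaussian vector of variance $\varepsilon$. The three perturbed differences are independent, with variances $\delta_i+2\varepsilon$. The density of the $i$th difference at zero is at most
$$C\delta_i^{-(d-\lambda)/2}|G_i(\tau_i)-G_i(\tau_i')|^{-\lambda}.$$
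These differences are independent of the increments of $\beta$ over the five gaps between the six intervals. Given the differences, the perturbed vector $(F_1,F_2,F_3-F_1-F_2)$ therefore has density at most $C(h^2\sigma)^{-d/2}$. Hence
$$\mathrm E_\beta W_\varepsilon^2\le C(h^2\sigma)^{-d/2}\mathcal E_1\mathcal E_2\mathcal E_3.$$
Along a subsequence, $W_\varepsilon$ converges almost surely to the product of the three local times. By the Paley–Zygmund inequality, this product is positive with conditional probability at least
$$c\Lambda^{-3}\big(\rho^3/(h^2\sigma)\big)^{d/2}=c\Lambda^{-3-5d/2}.$$
This proves (3.3).

*Step 3: many trials.* Make trials at the heights $v_0,v_0+3h,\dots$ up to $v_0+\ell-3h$. There are at least $\Lambda^K/4$ of them, and success at $v$ is $\mathcal F_{v+3h}$-measurable. By (3.3), the probability that every $A_v$ occurs and every trial fails is at most $e^{-c\Lambda}$. So almost surely, for large $n$, this happens for no choice of cubes. By Lemma 3.1, all the energy bounds in the events $A_v$ also hold for large $n$.

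Given chords satisfying (3.2), choose separated dyadic cubes $X_i,Y_i\subset Q'$ within $4\rho$ of $x_i,y_i$. By (2.1), at every trial height,
$$|a_i-B(\mathbf e_i)|\le Cn\sqrt\rho+Cn^2\sqrt{h\ell}=o(\sqrt\sigma).$$
Thus every $A_v$ occurs, and some trial succeeds. Lemma 2.2 supplies the three $k$-fold pairs. ∎

## 4. Proof of Theorem 2.3

The rest of this proof is deterministic. We need a local form of Hyers's stability theorem [10].

**Lemma 4.1.** *Let $\chi:[-r,r]^d\to\mathbf R^{d'}$ be bounded, with $\chi(0)=0$. Suppose that $|\chi(a)+\chi(a')-\chi(a+a')|\le\varepsilon$ whenever all three terms are defined. Then $\sup|\chi-A|\le5d\varepsilon$ for some linear map $A$.*

*Proof.* Subtract the linear map that agrees with $\chi$ at the points $re_i$. Let $S=\sup_{0\le u\le r}|\chi(ue_i)|$. Doubling gives $|\chi(ue_i)|\le(S+\varepsilon)/2$ for $u\le r/2$. Comparing $u$ with $r-u$ gives the bound $(S+3\varepsilon)/2$ for $u>r/2$. Hence $S\le3\varepsilon$, and $|\chi(ue_i)|\le4\varepsilon$ for $|u|\le r$. Now add the coordinates one at a time. ∎

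Fix a regular $f$ that respects $B$, and a box in its domain. Let $Q$ be an $n$-cube in that box. Write $\mathsf P(r,w)$ for the following assertion:

> There is a matrix $A$ with $\|A\|\le w/\ell$ such that $g=f-AB$ satisfies $|g(s)-g(t)|\le w$ for all $s,t\in Q$ with $|s-t|\le r$.

**Lemma 4.2.** *For large $n$, uniformly in $Q$, in $h$ as in (3.1) and in $w\ge\ell$, $\mathsf P(\sigma,w)$ implies $\mathsf P(h,n^7w)$.*

*Proof.* Let $g=f-AB$ be given by $\mathsf P(\sigma,w)$. It respects $B$. Call
$$g(y,u')-g(x,u')-g(y,u)+g(x,u)$$
a *thin increment* if the four points lie in $Q$ and $\min(|x-y|,|u-u'|)\le2h$. By (2.1), for any choice of vertical axis, thin increments are at most
$$C(1+w/\ell)n^2\sqrt{h\ell}\le w.$$

Fix $x_0\in Q'$ and put $\gamma(u)=g(x_0,u)$. Suppose that $\mathbf e=(x,y)$ is a chord, that $|u-u'|\le2h$, and that $((x,u),(y,u'))$ is within $2\sigma$ of a $k$-fold pair in $Q$. Then $|g(y,u')-g(x,u)|\le4w$. After subtracting two thin increments, we obtain
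$$|g(\mathbf e)+\gamma(u')-\gamma(u)|\le6w.\tag{4.1}$$
Apply this to the three pairs of Proposition 3.2(ii). The values of $\gamma$ cancel, so (3.2) implies
$$|g(\mathbf e_1)+g(\mathbf e_2)-g(\mathbf e_3)|\le18w.\tag{4.2}$$

For $a\in[-\sqrt h,\sqrt h]^d$, choose a chord $\mathbf e_a$ with $|B(\mathbf e_a)-a|\le\sqrt\sigma$, and take it to be trivial when $|a|\le\sqrt\sigma$. By (4.2), Lemma 4.1 applies to $\chi(a)=g(\mathbf e_a)$. It gives a linear map $A'$ with $|\chi-A'|\le Cw$. Since $\chi$ vanishes on the ball of radius $\sqrt\sigma$, and $\sigma\ge\ell^2$,
$$\|A'\|\le Cw/\sqrt\sigma\le Cw/\ell.$$

Put $g'=g-A'B$. Its increments over distance $\sigma$ are at most $Cnw$. Its thin increments are at most $w+Cwn^2\sqrt{\Lambda\ell}\le2w$.

A chord $\mathbf e$ of length at most $h/n^3$ has $|B(\mathbf e)|\le\sqrt h$. Apply (4.2) to $\mathbf e$, a trivial chord and $\mathbf e_{B(\mathbf e)}$. This gives $|g'(\mathbf e)|\le Cw$. By subdivision and the bound on thin increments, every horizontal increment of $g'$ in $Q$ of length at most $h$ is at most $Cn^3w$.

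It remains to treat the vertical direction. Declare another axis to be vertical, and let $\mathbf e$ be a chord of length at most $h/n^3$ parallel to the old vertical axis. Apply Proposition 3.2(ii) to $\mathbf e$, a trivial chord and $\mathbf e$. Use (4.1) for the first pair, with $g'$ in place of $g$ and $Cnw$ in place of $w$. The increment of $\gamma$ now lies in a direction already treated, so $|g'(\mathbf e)|\le Cn^3w$. Subdividing once more, we find that all increments of $g'$ over distance $h$ are at most $Cn^6w$. Thus $A+A'$ verifies $\mathsf P(h,n^7w)$. ∎

*Proof of Theorem 2.3.* By regularity, $\mathsf P(\ell^2,n^2\ell)$ holds with $A=0$. After $n-K$ applications of Lemma 4.2 we have $\mathsf P(\ell\Lambda^{-K},n^{7n}\ell)$. Hence there is a matrix $A_Q$ with
$$\operatorname{osc}_Q(f-A_QB)\le\Lambda^Kn^{7n}\ell\le n^{8n}\ell_n.\tag{4.3}$$
On the other hand, Proposition 3.2(i) shows that every matrix $A$ satisfies
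$$\operatorname{osc}_Q(AB)\ge\tfrac12\|A\|\sqrt{\ell_n2^{-Kn}}.\tag{4.4}$$

Let $Q_n(s)$ be an $n$-cube whose center is within $\ell_n/4$ of $s$. If $|t-s|\le\ell_n/8$, then $Q_{n+1}(t)\subset Q_n(s)$. So (4.3) and (4.4) give
$$\|A_{Q_{n+1}(t)}-A_{Q_n(s)}\|\le n^{9n}\sqrt{\ell_n}.$$
Since $\ell_n=2^{-n^2}$, the limit $R(t)=\lim_nA_{Q_n(t)}$ exists, and
$$\|R(t)-A_{Q_n(s)}\|\le2n^{9n}\sqrt{\ell_n}\qquad\text{for }|t-s|\le\ell_n/8.$$
In particular, $R$ is continuous. By (4.3) and (2.1), the remainder in the theorem is at most $n^{10n}\ell_n$ for such $s,t$. Choose $n$ with $\ell_{n+1}/8<|t-s|\le\ell_n/8$. The bound becomes $|t-s|e^{O(n\log n)}$, which is at most $\Psi(|t-s|)$ for large $n$. ∎

## 5. Proof of Theorem 1.2

The remainder in Theorem 2.3 is slightly too large to be controlled by calculus alone. We remove it by using multiple points as shortcuts. The argument resembles the upper bound for distances in long-range percolation [5].

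**Lemma 5.1.** *Almost surely, every nonempty open set contains a $k$-fold pair. Moreover, every $g$ that respects $B$ and locally satisfies $|g(t)-g(s)|\le\Psi(|t-s|)$ is locally constant.*

*Proof.* The vectors $w_i=(1,\dots,1)+e_i$ form a basis. Put $\|\sum c_iw_i\|=\sum|c_i|$, and choose $c_0\in(0,1]$ such that $\|y\|\le1$ on $[0,c_0]^N$. Call the segment from $s$ to $s+3rw_i$ a *block*, and call it *good* if
$$L\big(s+[0,c_0r]^N,\ s+3rw_i-[0,c_0r]^N\big)>0.$$
By Lemma 2.1, this has probability at least some $c_1>0$. It depends only on the noise in $[0,s+3rw_i]\setminus[0,s]$, so consecutive blocks along a line are independent.

Let $r_j=(j!)^{-3}$. A *run* at scale $r_j$ consists of $j^2$ consecutive blocks in $J$, starting on the lattice $r_j\sum\mathbf Zw_i$. There are $e^{O(j\log j)}$ runs. Each contains fewer than $c_1j^2/2$ good blocks with probability at most $e^{-cj^2}$. So almost surely, for large $j$, every run contains at least that many. With Lemma 2.2, this proves the first assertion.

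Fix a point $t_0$ in the domain of $g$ and a large $j_0$. For $j\ge j_0$, let $V_j$ be the $\|\cdot\|$-ball about $t_0$ of radius $r_{j_0}+2\sum_{j_0\le i<j}r_i$. Put
$$\omega_j=\sup\{|g(t)-g(s)|:\ s,t\in V_j,\ \|t-s\|\le r_j\}.$$
Across a block at scale $r_j$, the function $g$ changes by at most $3\omega_j$. Across a good block it changes by at most $2\omega_j$, by Lemma 2.2.

Take $s,t\in V_{j-1}$ with $\|t-s\|\le r_{j-1}=j^3r_j$. Join each to the lattice in at most $N$ steps of length at most $r_j$. Join the two lattice points by $N$ straight legs, with at most $j^3+N$ steps in total. All points used, including the $k$-fold pairs, lie in $V_j$. Each leg consists of runs and fewer than $3j^2$ further steps. Therefore
$$\omega_{j-1}\le\big[(1-c_1/6)(j^3+N)+3Nj^2+2N\big]\omega_j\le(1-c_1/7)j^3\omega_j.$$
Iterating gives
$$\frac{\omega_{j_0}}{r_{j_0}}\le(1-c_1/7)^{j-j_0}\exp\{(3j\log j)^{2/3}\}\longrightarrow0.$$
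So $g$ is constant near $t_0$. ∎

*Proof of Theorem 1.2.* We require of all paths in $\Omega_d$ and $\Omega_{d'}$ that they be regular and have the usual quadratic covariations. That is, for each vertical axis and all rational $x,x',u<u'$, the sums over dyadic partitions of $[u,u']$ satisfy
$$\sum\Delta B(x,\cdot)\,\Delta B(x',\cdot)^{\mathsf T}\longrightarrow(u'-u)\prod_j(x_j\wedge x_j')\,\mathrm{Id}.\tag{5.1}$$
Paths in $\Omega_d$ are also required to satisfy Theorem 2.3 and Lemma 5.1.

Apply Theorem 2.3 to $f=B'$, and work in a box contained in $U$. Substitute the expansion of $B'$ into (5.1) for $B'$. The remainders contribute nothing, because $r^{-1}\varpi(r)\Psi(r)\to0$. Approximating $R$ by step functions and using (5.1) for $B$, we obtain
$$\int_u^{u'}R(x,v)R(x',v)^{\mathsf T}\,dv=(u'-u)\,\mathrm{Id}.$$
By continuity, $R(x,v)R(x',v)^{\mathsf T}=\mathrm{Id}$ for all $x,x',v$. Consequently,
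$$\big(R(x,v)-R(x',v)\big)\big(R(x,v)-R(x',v)\big)^{\mathsf T}=0.$$
Thus $R$ is constant on each horizontal slice of the box. Any axis can be taken as vertical and $N\ge2$, so $R$ is constant on the box. Since $U$ is connected, $R$ equals a single matrix $A$ on $U$, and $AA^{\mathsf T}=\mathrm{Id}$. Lemma 5.1 now shows that $B'-AB$ is constant. ∎

## 6. Proof of Theorem 1.3

In this section $d>2N$, and (1.1) is not assumed. We use new scales. For $\eta\in\{2^{-1},2^{-2},\dots\}$, put
$$h=4^{-n},\quad m=2^n,\quad\rho=h/m,\quad H=h^{9/10},\quad r=n\sqrt h,\quad\varepsilon=\eta\sqrt\rho=\eta h^{3/4}.$$
We always fix $\eta$ before letting $h\to0$, and constants do not depend on $\eta$. For $x\in\mathbf R^d$, let $[x]=\lfloor x/\varepsilon\rfloor\in\mathbf Z^d$. For finite $R\subset\mathbf Z^d$, let
$$\kappa_R(z)=\sum_{z'\in R}e^{-\eta|z-z'|}.$$

### 6.1. Almost sure properties of one sheet

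**Lemma 6.1.** *Almost surely, the following hold.*

(i) *For small $h$, if $E\subset J$ is Borel and $B(E)$ is covered by $M$ balls of radius $r$, then $\operatorname{meas}(E)^2\le Mh^{N-1/60}$.*

(ii) *Consider those $t\in J$ for which some $t'\in J$ has $|t-t'|>H$ and $|B(t)-B(t')|\le r$. For small $h$, their images are covered by $h^{-N+1/30}$ balls of radius $r$.*

(iii) *For small $\eta$, $\displaystyle\liminf_{h\to0}\int_J\kappa_{[B(J)]}([B(s)])\,ds<\eta^{-2N-1/8}$.*

*Proof.* We use the bound $\mathrm P\{|B(t)-B(s)|\le a\}\le Ca^d|t-s|^{-d/2}$.

The measure of $\{(s,t)\in J^2:|B(t)-B(s)|\le2r\}$ has mean at most $Cr^{2N}$. So it is eventually at most $h^{N-1/60}$, and Cauchy–Schwarz gives (i).

Consider pairs in the grid $h\mathbf Z^N\cap J$, at distance at least $H/2$, whose images are within $3r$ of each other. Their expected number is at most
$$Ch^{-2N}r^dH^{N-d/2}\le Cn^dh^{-N+1/20}.$$
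Borel–Cantelli and (2.1) give (ii).

For (iii), divide $J$ into cubes of side $\varepsilon^2$. A cube with center $t$, on which $B$ oscillates by $\varepsilon O$, contributes at most
$$C(1+O)^de^{O}e^{-|B(t)-B(s)|/\sqrt\rho}$$
to the integrand. The variables $O$ have uniformly Gaussian tails. Choose $q>1$ with $d/q>2N$. By Hölder's inequality, the mean of the integrand is at most
$$C\sum_t\min\big(1,(\rho/|t-s|)^{d/2q}\big)\le C(\rho/\varepsilon^2)^N=C\eta^{-2N}.$$
Apply Fatou's lemma in $h$, then Markov's inequality and Borel–Cantelli in $\eta$. ∎

A *pattern* is an element of $(\mathbf Z^d)^m$. We define patterns along the first axis; the other axes are treated identically. Put
$$\Delta_j(s)=B(s+j\rho e_1)-B(s+(j-1)\rho e_1),\qquad w(s)=([\Delta_j(s)])_{j=1}^m.$$
By Chebyshev's inequality, Borel–Cantelli and Fubini, the following holds almost surely, with a nonrandom $C$. For almost all $s,s'$ with $s_1=s_1'$ and $|s-s'|\le\eta^2$, and all small $h$,
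$$\sum_j|\Delta_j(s)|\le Cm\sqrt\rho,\qquad\sum_j|\Delta_j(s)-\Delta_j(s')|\le Cm\varepsilon.\tag{6.1}$$

Fix a constant $C_0$ that is large compared with $d$ and this $C$. Let $\mathcal S(R)$ be the set of patterns $w$ for which there are $z_0,\dots,z_m\in R$ with
$$\sum_j|z_j-z_{j-1}-w_j|\le C_0m,\qquad\eta\sum_j|z_j-z_{j-1}|\le C_0m,\qquad\frac1m\sum_{j<m}\kappa_R(z_j)\le\eta^{-2N-1/4}.\tag{6.2}$$
Consider the Markov chain on $R$ with transition probabilities $e^{-\eta|z-z'|}/\kappa_R(z)$. By the inequality of arithmetic and geometric means, it gives each such path from $z_0$ probability at least $(e^{-C_0}\eta^{2N+1/4})^m$. Each path accounts for at most $C^m$ patterns. Hence
$$\#\mathcal S(R)\le\#R\cdot(C\eta^{-2N-1/4})^m.\tag{6.3}$$

Let $p=4N+2$. A *configuration* is a family of cubes $Q_i=t^i+[0,3H]^N\subset J$, $1\le i\le p$, with $t^i\in H\mathbf Z^N$, whose projections on each axis are disjoint. Let $X_i$ be the set of times having some coordinate in the corresponding projection of $Q_i$. For $t\in Q_i$, define
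$$B_i(t)=\mathfrak W\Big([0,t]\setminus\Big([0,t^i]\cup\bigcup_{j\ne i}X_j\Big)\Big),\qquad R_i=[B_i(Q_i)].$$
The fields $B_1,\dots,B_p$ use disjoint portions of the noise, so they are independent.

**Lemma 6.2.** *There are nonrandom sets $\mathcal P=\mathcal P(h,\eta)$ of patterns such that, almost surely, the following hold for each small $\eta$.*

(i) *For almost every $s$, we have $w(s)\notin\mathcal P$ for all small $h$.*

(ii) *For small $h$ and every configuration, $\bigcap_i\mathcal S(R_i)\subset\mathcal P$, and $|B(t)-B(t^i)-B_i(t)|\le\varepsilon$ on each $Q_i$.*

*Proof.* The number of configurations and $\mathrm E\#R_i$ grow polynomially in $1/h$, so both are eventually at most $2^m$. Let $\mathcal P$ consist of those $w$ with $\mathrm P\{w\in\mathcal S(R_i)\}>\eta^{m/2}$ for some configuration and some $i$. By (6.3),
$$\#\mathcal P\le(C\eta^{-2N-3/4})^m.$$
The pattern $w(s)$ takes any given value with probability at most $\eta^{dm}$. As $d\ge2N+1$, we get $\mathrm P\{w(s)\in\mathcal P\}\le(C\eta^{1/4})^m$. This proves (i).

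By independence, the probability that some $w\notin\mathcal P$ belongs to every $\mathcal S(R_i)$ is at most
$$\eta^{(p-1)m/2}\,\mathrm E\#\mathcal S(R_1)\le(C\eta^{1/4})^m.$$
For small $\eta$, this is summable over configurations and over $h$.

Finally, $X_i\cap X_j\cap[0,b]^N$ has volume $O(H^2)$ for $i\ne j$. So $B(t)-B(t^i)-B_i(t)$ has variance $O(H^2)$, and its increments have variance $O(|t-t'|)$. By Dudley's bound and Gaussian concentration, its supremum exceeds $\varepsilon=\eta h^{3/4}$ with probability smaller than any power of $h$. This completes (ii). ∎

The last properties concern lines parallel to an axis. We write such a line as $u\mapsto(u,x)$. Let $\mathcal N_h(A)$ be the least number of balls of radius $2\sqrt h$ that cover $A$. Let $\mathcal H$ be Hausdorff measure with gauge $a\mapsto a^2\log\log(1/a)$.

**Lemma 6.3.** *Almost surely, the following hold in $J$.*

(i) *For every $x$ and every compact $F$, $\limsup_hh\,\mathcal N_h(B(F,x))\le C\operatorname{meas}F$.*

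(ii) *For almost every $x$ and every compact $F$,*
$$\mathcal H(B(F,x))=c_d\Big(\prod_jx_j\Big)\operatorname{meas}F,$$
*where $c_d\in(0,\infty)$. If $\operatorname{meas}F>0$, then also $\limsup_hh\,\mathcal N_h(B(F,x))>0$.*

(iii) *Let $\alpha(u)$ have $i$th coordinate $cu$ and the other coordinates fixed. Define $\alpha'(u)$ similarly, with $i',c'$. On every interval in $[1,b]$ on which both paths stay in $J$, the functions*
$$q_h(u)=h^{-1}\big(B(\alpha(u+h))-B(\alpha(u))\big)\cdot\big(B(\alpha'(u+h))-B(\alpha'(u))\big)$$
*converge weakly in $L^2(du)$. The limit is a positive constant if $(i,c)=(i',c')$, and zero otherwise.*

*Proof.* (i) Fix a line and a rational interval $S$, and consider the successive exit times from balls of radius $\sqrt h$. By Cramér's bound, $C\operatorname{meas}(S)/h$ such balls cover the image of $S$, except with probability $e^{-c\operatorname{meas}(S)/h}$. Take a union bound over a grid of lines of mesh $h^2$, and use (2.1). Then cover $F$ by finitely many rational intervals.

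(ii) On a fixed line, $B$ is a Brownian motion run at speed $\prod x_j$. It is injective because $d\ge5$. The Ciesielski–Taylor theorem [4] is the stated identity for intervals, and injectivity extends it to Borel sets. By Fatou's lemma, almost surely
$$\liminf_hh^{-1}\operatorname{meas}\{(u,u'):|B(u,x)-B(u',x)|\le4\sqrt h\}<\infty.$$
Cauchy–Schwarz then gives the covering bound. Apply Fubini's theorem in $x$.

(iii) The mean of $q_h$ is a positive constant in the first case, and $O(h)$ for small $h$ in the second. The correlations between the increments at $u$ and at $u'$ are $O(h)$, except on a set of $(u,u')$ of measure $O(h)$. Thus the integrals of $q_h$ and $q_h^2$ over any interval have variance $O(h)$.

These integrals lie in Wiener chaoses of order at most four. By hypercontractivity, they deviate from their means by more than $h^{1/4}$ with probability smaller than any power of $h$. Take a union bound over an $h^3$-net of paths and endpoints, noting that $c,c'\in[1/b,b]$, and use (2.1). This gives boundedness in $L^2$ and convergence of the integrals over all intervals. ∎

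### 6.2. Comparison of two sheets

Fix regular paths $B,B'$ that satisfy (6.1) and Lemmas 6.1–6.3 for every axis. Suppose that $B(I)=B'(I')$. By choosing lexicographically least preimages, we obtain a Borel map $\psi:I'\to I$ with
$$B'=B\circ\psi.$$

Apply Lemma 6.1(ii) to $B$ and Lemma 6.1(i) to $B'$. Outside a set of $s$ of measure at most $h^{1/120}$,
$$t\in J,\quad|B(t)-B'(s)|\le r\quad\Longrightarrow\quad|t-\psi(s)|\le H.\tag{6.4}$$
So for almost every $s$, (6.4) holds for all small $h$. Also, the image under $B$ of a hyperplane $\{t_i=u\}\cap J$ is covered by $Ch^{1-N}$ balls of radius $r$. By Lemma 6.1(i),
$$\operatorname{meas}\{s:\psi_i(s)=u\}=0\quad\text{for all }i,u.\tag{6.5}$$

We shall twice use the following consequence of Fubini's theorem.

$(*)$ If $\chi(u)=\chi'(x)$ on a subset of a product space, then off a null set the common value is an atom of the law of $\chi$. In particular, it ranges over a countable set.

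**Proposition 6.4.** *Up to a null set, $I'$ is a countable union of Borel sets on each of which*
$$\psi_{\pi(i)}(s)=\theta_i(s_i),\qquad i=1,\dots,N,$$
*for a permutation $\pi$ and Borel functions $\theta_i$.*

*Proof.* Write $s=(u,x)$ with $u=s_1$. Let $E_0$ consist of those $(u,x)\in I'$ for which $\{x':\psi_l(u,x')=\psi_l(u,x)\}$ is null for every $l$. Suppose that $E_0$ occupies a proportion $a>0$ of $I'$.

Take $\eta$ small, and divide the cross-section of $I'$ into congruent boxes of diameter at most $\eta^2$. Choose $u$ and one of these boxes uniformly at random. Then choose $x^1,\dots,x^p$ independently and uniformly in that box. Each $s^i=(u,x^i)$ is uniform in $I'$. By Jensen's inequality, they all lie in $E_0$ with probability at least $a^p$. On this event, almost surely no two of the points $\psi(s^i)$ share a coordinate. By (6.5), these points are interior to $I$.

Write $\kappa(s)=\kappa_{[B'(J)]}([B'(s)])$. By Lemma 6.1(iii) and Markov's inequality, with probability at least $1-C\eta^{1/16}$ there are arbitrarily small $h$ for which
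$$\frac1m\sum_{j<m}\kappa(s^i+j\rho e_1)\le\eta^{-2N-3/16}\qquad\text{for all }i.\tag{6.6}$$
If $\eta$ is small enough, we can therefore fix interior points $s^1,\dots,s^p$ with all these properties. We may also assume that they avoid the null sets excluded in (6.4) and, for $B'$, in (6.1) and Lemma 6.2(i).

Take a small $h$ satisfying (6.6). Choose $t^i\in H\mathbf Z^N$ with $\psi(s^i)\in t^i+[H,2H]^N$. The corresponding cubes $Q_i$ lie in $I$ and form a configuration. By (6.4), $\psi(s^i+j\rho e_1)\in Q_i$ for $0\le j\le m$. For each $i$, put
$$z_j=[B_i(\psi(s^i+j\rho e_1))]\in R_i.$$
By Lemma 6.2(ii), $z_j+[B(t^i)]$ is within a distance depending only on $d$ of $[B'(s^i+j\rho e_1)]$. So (6.1) gives the first two conditions in (6.2), with $w$ equal to the pattern $w(s^1)$ of $B'$.

Since $B(Q_i)\subset B'(J)$, the set $R_i+[B(t^i)]$ lies within a bounded distance of $[B'(J)]$. Thus $\kappa_{R_i}(z_j)\le C\kappa(s^i+j\rho e_1)$, and (6.6) gives the third condition. Hence $w(s^1)\in\bigcap_i\mathcal S(R_i)\subset\mathcal P$. This contradicts Lemma 6.2(i) for $B'$, so $E_0$ is null.

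Now take a typical sequence $y^1,y^2,\dots$ of independent uniform points in the cross-section. For almost every $(u,x)$, there are $l,j$ with $\psi_l(u,x)=\psi_l(u,y^j)$. Repeat the argument for each axis, and intersect the resulting sets. This gives the asserted representation with some map $\pi$. If $\pi(i)=\pi(j)$ for $i\ne j$ on a piece of positive measure, then $(*)$ contradicts (6.5). So $\pi$ is a permutation. ∎

*Proof of Theorem 1.3.* We first show that $\psi$ is piecewise linear, and then that there is only one piece.

*Step 1.* Fix a piece $E$ of positive measure from Proposition 6.4. Relabel the axes of $B$ so that $\pi$ is the identity. Write $E_x=\{u:(u,x)\in E\}$ and $\theta=(\theta_2,\dots,\theta_N)$. If $F\subset E_x$ is compact and $\theta_1$ is continuous on $F$, then
$$B'(F,x)=B(\theta_1(F),\theta(x)).\tag{6.7}$$
For almost every $x$, Lemma 6.3(i) and (ii) show that $\operatorname{meas}F>0$ implies $\operatorname{meas}\theta_1(F)>0$. By the theorems of Lusin and Fubini, $\{s\in E:\theta_1(s_1)\in Z\}$ is null whenever $Z$ is null. The same holds for each axis.

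Let $A_i$ be the set of $u$ for which the slice $E\cap\{s_i=u\}$ has positive measure. We may assume that $E\subset\prod A_i$. We have just shown that $\theta_i$ carries Lebesgue measure on $A_i$ to an absolutely continuous measure. Products inherit this property. So for almost every $x\in\prod_{j\ge2}A_j$, Lemma 6.3(ii) applies to both lines in (6.7). With $c_j(u)=\theta_j(u)/u$, it gives
$$\operatorname{meas}F=P(x)\operatorname{meas}\theta_1(F),\qquad P(x):=\prod_{j\ge2}c_j(x_j).\tag{6.8}$$

It follows that $P(x)=P(x')$ for almost all $x,x'$ with $\operatorname{meas}(E_x\cap E_{x'})>0$. Thus $P(x)$ agrees almost everywhere on $E$ with a function of $u$. By $(*)$, it takes countably many values there, off a null set. The same is true of each of the $N$ products $\prod_{j\ne i}c_j(s_j)$. Since $N\ge2$, these products determine the positive numbers $c_j(s_j)$.

After a further countable partition, the $c_j$ are therefore constant, and (6.8) gives $\prod c_j=1$. We conclude that $\psi(s)=T_ss$ almost everywhere on $I'$, where $T_s$ ranges over countably many maps that permute and rescale the coordinates and preserve volume.

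*Step 2.* Let $T,T'$ be two of these maps. Suppose that
$$F=\{u:T_{(u,x)}=T,\ T_{(u,x')}=T'\}$$
has positive measure. Form $q_h$, as in Lemma 6.3(iii), for $B'$ and the paths $(u,x)$ and $(u,x')$. Form $\tilde q_h$ for $B$ and the paths $T(u,x)$ and $T'(u,x')$. The two functions agree on $F\cap(F-h)$, and $\operatorname{meas}(F\setminus(F-h))\to0$. Their weak limits therefore agree on $F$. The first limit is positive, so Lemma 6.3(iii) forces $Te_1=T'e_1$.

Thus $T_se_1$ is almost everywhere a function of $s_1$ alone. Likewise $T_se_i$ is a function of $s_i$ alone. The lengths of these $N$ vectors have product one, so each length is constant. Their directions are distinct for almost every $s$, so the essential ranges of the $N$ directions are disjoint, and each direction is constant too.

Hence $T_s=T$ almost everywhere. By continuity, $B'=B\circ T$ on $I'$ and $T(I')\subset I$. Exchanging the two sheets gives $\operatorname{meas}I\le\operatorname{meas}I'$, so $T(I')=I$. ∎

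## 7. Proofs of Theorem 1.1 and Corollary 1.4

*Proof of Theorem 1.1.* If (1.1) fails, then $D_k$ and $M_k$ are almost surely empty [6, 7, 12], and they do not determine $B$.

Assume (1.1). Part (a) follows from Theorem 1.2, with $d'=d$ and $U$ the interior of $I$, and from continuity. For (b), Lemma 5.1 shows that every nonempty open subset of $I$ contains $k$ distinct times with a common image. So the closure of $M_k(B,I)$ is $B(I)$. Apply Theorem 1.3 with $I'=I$. A map $T$ of the form given there that preserves $[1,2]^N$ is a permutation of the coordinates. ∎

*Proof of Corollary 1.4.* If $d\ge4N$, then $B$ is injective [6, 12], and we may take $\Phi=B'\circ B^{-1}$. If $d<4N$ and $B'=\Phi\circ B$, then every double time of $B$ is a double time of $B'$. Theorem 1.2 gives $B'=AB+a$ on $(0,\infty)^N$. Letting $t\to0$ shows that $a=0$. ∎
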